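\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\flow}{\varphi}

\title{Restorable Shortest Path Tiebreaking Without Edge Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bodwin and Parter [PODC '21, J.\ ACM '23] proved that every undirected unweighted graph has a \emph{restorable tiebreaking scheme}: a choice of one shortest path per ordered vertex pair such that, after any edge failure, a replacement shortest path can be assembled from two of the chosen paths.
Their proof constructs an antisymmetric perturbation of the edge lengths and then analyzes distances in the perturbed graph.

We give a short proof that uses no weights.
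Choose the paths so that the sum of squares of the net traffic on the edges is as large as possible.
If some failure could not be restored, then two chosen paths could be rerouted with opposite effects on the traffic, and one of these two reroutings would increase the sum.
The same argument gives consistent, stable, restorable schemes for any number of faults.
As a by-product, for any fixed number of faults we compute $O(\log n)$-bit tiebreaking weights in deterministic polynomial time, answering a question of Bodwin and Parter in that case.
\end{abstract}

\section{Introduction}

The subject of this paper goes back to the work of Afek, Bremler-Barr, Kaplan, Cohen, and Merritt on recovery from link failures \cite{ABKCM02}.
A network stores its shortest paths, an edge fails, and we would like to route around the failure by gluing together paths that are already stored.
Their \emph{restoration lemma} suggests that two pieces should be enough.
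Throughout the paper, graphs are finite, simple, undirected, and unweighted.

\begin{theorem}[Restoration Lemma \cite{ABKCM02}]
If $s$ and $t$ are connected in $G \setminus \{e\}$, then some shortest $s \leadsto t$ path in $G \setminus \{e\}$ is a concatenation of two shortest paths of $G$.
\end{theorem}

The difficulty is that a routing table stores only one of the tied shortest paths for each pair, and the two paths supplied by the lemma may not be among those stored.
Afek et al.\ observed that on a $4$-cycle this is unavoidable if the stored $s \leadsto t$ path must be the reverse of the stored $t \leadsto s$ path.
They asked whether it can be avoided when the two directions are chosen separately.
Bodwin and Parter showed that it can, and our main contribution is a simpler proof of their theorem.

\begin{theorem}[Main Theorem \cite{BP23}] \label{thm:main}
Every graph $G$ admits a choice of one shortest path $\pi(a,b)$ for each ordered pair $(a,b)$ of connected vertices with the following property.
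Whenever $s$ and $t$ are connected in $G \setminus \{e\}$, there is a vertex $x$ such that $\pi(s,x)$, followed by the reverse of $\pi(t,x)$, is a shortest $s \leadsto t$ path in $G \setminus \{e\}$.
\end{theorem}

Our idea is to make the choice as asymmetric as possible.
Send one unit of flow along every chosen path, and let opposite flows on an edge cancel.
A symmetric choice leaves nothing on any edge.
We take a choice that \emph{maximizes} the sum of squares of what is left.
On the $4$-cycle, for example, this sends all four paths between opposite corners around the cycle in the same direction.

The whole proof is in Section~\ref{sec:main}, which relies on no other result.
Section~\ref{sec:multi} derives the stronger form of the theorem in \cite{BP23}, which allows many faults and also guarantees \emph{consistency} and \emph{stability}.

\subsection{Comparison with Prior Work}

The only earlier proof of Theorem~\ref{thm:main} that we know is that of Bodwin and Parter.
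(Later work of Bodwin and Wang \cite{BW23} improves the restoration lemma for many faults, but does not address the choice of paths.)
That proof passes to a directed graph with edge weights $1 + r(u,v)$, where $r(u,v) = -r(v,u)$, and it has two halves.
One half constructs $r$, randomly or from a geometric sequence, and checks that it breaks every tie while being too small to promote a non-shortest path.
The other half deduces consistency and stability from uniqueness of shortest paths, and combines these with an inequality between perturbed distances to obtain restorability.

Here the first half is replaced by taking a maximum over a finite set.
The second half becomes an exchange of the tails of two paths, followed by the parallelogram law.
The proof needs no perturbed graph and no uniqueness of shortest paths, and it does not use consistency or stability.

We keep two things from \cite{BP23}.
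We look at the same place, namely an edge $(x,y)$ of a replacement path at which the selected paths from $s$ begin to use the failing edge.
Also, the cancellation of opposite edges in our exchange is the combinatorial content of their use of antisymmetry.
Quadratic functions of edge loads are familiar as potentials for rerouting, notably from congestion games \cite{Ros73}.
The geometric fact behind our last step is also standard: a point of a finite set that is farthest from the origin is not the midpoint of two others.

\subsection{Applications}

Bodwin and Parter asked whether their weights can be computed deterministically with few bits per edge.
They noted that $O(\log n)$ bits was open even with no faults and no antisymmetry requirement \cite[Section 3.2]{BP23}.
Our proof needs only a \emph{local} maximum, and the net traffic at a local maximum turns out to be a tiebreaking weight function.
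In Section~\ref{sec:weights} we use this to answer their question for every fixed number of faults.
The algorithm is polynomial but slow, so their random weights remain the better tool when running time matters.

\section{Tiebreaking Schemes}

We recall the terminology of \cite{BP23}.
Paths and walks have a direction, $|W|$ is the number of steps of a walk $W$, and $\circ$ denotes concatenation.
Theorem~\ref{thm:main} involves only the first definition below.

\begin{definition}[Tiebreaking Schemes]
A \emph{tiebreaking scheme} $\pi$ for $G = (V,E)$ selects a shortest $a \leadsto b$ path $\pi(a,b)$ for each ordered pair $(a,b)$ of connected vertices.
The path $\pi(a,a)$ has no edges.
\end{definition}

\begin{definition}[Replacement Path Tiebreaking Schemes]
Fix an integer $f \ge 0$.
A \emph{request} is a triple $(s,t,F)$ with $F \subseteq E$, $|F| \le f$, and $s,t$ connected in $G \setminus F$.
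An \emph{$f$-replacement path tiebreaking scheme ($f$-RPTS)} selects, for each request, a shortest $s \leadsto t$ path $\pi(s,t \mid F)$ in $G \setminus F$.
\end{definition}

\begin{definition}[Consistency, Stability, and Restorability]
An $f$-RPTS $\pi$ is:
\begin{itemize}
\item \emph{consistent} if, whenever $u$ precedes $v$ on $\pi(s,t \mid F)$, the subpath between them is $\pi(u,v \mid F)$;
\item \emph{stable} if $\pi(s,t \mid F \cup \{e\}) = \pi(s,t \mid F)$ whenever $|F| < f$ and $e \notin \pi(s,t \mid F)$;
\item \emph{$k$-restorable} (for $k \le f+1$) if, whenever $1 \le |F| \le k$ and $s,t$ are connected in $G \setminus F$, there are a vertex $x$ and a set $F' \subsetneq F$ such that $\pi(s,x \mid F')$, followed by the reverse of $\pi(t,x \mid F')$, is a shortest $s \leadsto t$ path in $G \setminus F$.
\end{itemize}
\end{definition}

\section{Restorable Tiebreaking}

\subsection{Maximum Traffic and Restorability} \label{sec:main}

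Give each edge an arbitrary reference direction.
The \emph{flow} of a walk $W$ is the vector $\flow(W) \in \mathbb{Z}^E$ that records, for each edge, the number of forward crossings minus the number of backward crossings.
The \emph{traffic} of a tiebreaking scheme is the sum of the flows of its selected paths.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi$ be a tiebreaking scheme whose traffic $z$ has maximum Euclidean norm.
Let $P$ be a shortest $s \leadsto t$ path in $G \setminus \{e\}$.
It suffices to find a vertex $x$ on $P$ such that $\pi(s,x)$ and $\pi(t,x)$ both avoid $e$, since together they then form an $s \leadsto t$ walk in $G \setminus \{e\}$ that is no longer than $P$.

Suppose there is no such vertex.
As $t$ does not qualify, $\pi(s,t)$ crosses $e$, say from $u$ to $v$.
So shortest paths from $s$ can cross $e$ only as $(u,v)$, and shortest paths from $t$ only as $(v,u)$.
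Let $y$ be the first vertex on $P$ with $e \in \pi(s,y)$.
Then $y \ne s$, and its predecessor $x$ on $P$ must have $e \in \pi(t,x)$.
Write
\[
\pi(s,y) = A \circ (u,v) \circ B, \qquad \pi(t,x) = C \circ (v,u) \circ D,
\]
and exchange the tails to get an $s \leadsto y$ walk and a $t \leadsto x$ walk that avoid $e$:
\[
Q := A \circ D \circ (x,y), \qquad R := C \circ B \circ (y,x).
\]

\begin{center}
\begin{tikzpicture}[>=stealth, dot/.style={circle, fill=black, inner sep=2pt}]
\node[dot, label=below:$s$] (s) at (0,0) {};
\node[dot, label=below:$u$] (u) at (3.2,0) {};
\node[dot, label=below:$v$] (v) at (4.8,0) {};
\node[dot, label=below:$t$] (t) at (8,0) {};
\node[dot, label=above:$x$] (x) at (3.2,1.5) {};
\node[dot, label=above:$y$] (y) at (4.8,1.5) {};
\draw[thick, ->] (s) -- node[below] {$A$} (u);
\draw[thick, ->] (t) -- node[below] {$C$} (v);
\draw[thick, ->] (u) -- node[left] {$D$} (x);
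\draw[thick, ->] (v) -- node[right] {$B$} (y);
\draw[ultra thick, red] (u) -- node[below] {$e$} (v);
\draw[dashed] (s) -- node[above left] {$P$} (x);
\draw[thick] (x) -- (y);
\draw[dashed] (y) -- (t);
\end{tikzpicture}
\end{center}

The exchange replaces the two opposite steps $(u,v),(v,u)$ by the two opposite steps $(x,y),(y,x)$ and keeps all other steps.
Hence
\begin{equation} \label{eq:trade}
|Q| + |R| = |\pi(s,y)| + |\pi(t,x)|
\qquad \text{and} \qquad
\flow(Q) + \flow(R) = \flow(\pi(s,y)) + \flow(\pi(t,x)).
\end{equation}
By the first equation, $Q$ and $R$ are both shortest paths.
Let $c := \flow(Q) - \flow(\pi(s,y))$, which is nonzero on $e$.
Selecting $Q$ in place of $\pi(s,y)$ gives a scheme with traffic $z + c$.
By the second equation, selecting $R$ in place of $\pi(t,x)$ instead gives a scheme with traffic $z - c$.
But
\[
\|z+c\|^2 + \|z-c\|^2 = 2\|z\|^2 + 2\|c\|^2 > 2\|z\|^2,
\]
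so one of these two schemes contradicts the choice of $\pi$.
\end{proof}

\subsection{Multiple Faults, Consistency, and Stability} \label{sec:multi}

The traffic $z$ of an $f$-RPTS is the sum of the flows of its paths over all requests.
Call the scheme \emph{locally maximal} if $\|z\|$ cannot be increased by changing the shortest path selected for a single request.
Such schemes exist for every $G$ and $f$, since we may take one that maximizes $\|z\|$.
The last paragraph of the proof above has the following general form.

\begin{lemma}[No Exchanges] \label{lem:trade}
Let $P_1, P_2$ be the paths selected for two requests by a locally maximal $f$-RPTS.
For $i = 1,2$, let $W_i$ be a walk with the same start and end as $P_i$ that avoids the faults of the $i$th request.
If
\[
|W_1| + |W_2| = |P_1| + |P_2| \qquad \text{and} \qquad \flow(W_1) + \flow(W_2) = \flow(P_1) + \flow(P_2),
\]
then $W_1 = P_1$ and $W_2 = P_2$.
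\end{lemma}
\begin{proof}
Since $|W_i| \ge |P_i|$, the first equation makes each $W_i$ a shortest path for its request.
Selecting $W_1$ changes the traffic by some vector $c$, and selecting $W_2$ instead changes it by $-c$.
Thus $\|z \pm c\| \le \|z\|$, which forces $c = 0$.
A simple path is determined by its first vertex and its flow, so $W_i = P_i$.
\end{proof}

\begin{theorem} \label{thm:multi}
Every locally maximal $f$-RPTS is consistent, stable, and $(f+1)$-restorable (and so also $f$-restorable).
\end{theorem}
\begin{proof}
Each property is one application of Lemma~\ref{lem:trade}.
\begin{itemize}
\item (Consistency) Let $P_1 = \pi(s,t \mid F) = A \circ M \circ B$, where $M$ runs from $u$ to $v$, and let $P_2 = \pi(u,v \mid F)$.
Taking $W_1 = A \circ P_2 \circ B$ and $W_2 = M$ gives $M = P_2$.

\item (Stability) Suppose $|F| < f$ and $P_1 = \pi(s,t \mid F)$ avoids $e$, and let $P_2 = \pi(s,t \mid F \cup \{e\})$.
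Taking $W_1 = P_2$ and $W_2 = P_1$ gives $P_1 = P_2$.

\item (Restorability) Given $s,t,F$, pick any $e \in F$ and let $F' = F \setminus \{e\}$.
The proof of Theorem~\ref{thm:main}, up to and including \eqref{eq:trade}, is valid for any tiebreaking scheme, so we may run it for $\pi(\cdot,\cdot \mid F')$ in the graph $G \setminus F'$.
It either finds the required vertex or produces walks $Q,R$ satisfying \eqref{eq:trade}.
In the second case the lemma gives $Q = \pi(s,y \mid F')$, which is impossible because only the latter uses $e$. \qedhere
\end{itemize}
\end{proof}

\section{Application: Small Deterministic Tiebreaking Weights} \label{sec:weights}

Nothing above depends on this section, which relates our schemes to the weights used in \cite{BP23}.

\begin{definition}[Antisymmetric Tiebreaking Weights \cite{BP23}]
Let $r$ be a real function on directed edges with $r(u,v) = -r(v,u)$, and give $(u,v)$ the weight $1 + r(u,v)$.
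We call $r$ an \emph{antisymmetric $f$-fault tiebreaking weight function} if, for every request $(s,t,F)$, the minimum-weight $s \leadsto t$ path in $G \setminus F$ is unique and is a shortest path of $G \setminus F$.
These paths form the $f$-RPTS \emph{generated} by $r$.
\end{definition}

The weight of a walk depends linearly on its length and its flow.
So the two equations of Lemma~\ref{lem:trade} preserve total weight, and by uniqueness its conclusion also holds for any scheme generated by such an $r$.
The proof of Theorem~\ref{thm:multi} therefore recovers the result of \cite{BP23} that all of these schemes are consistent, stable, and restorable.

In the other direction, a locally maximal scheme supplies its own weights.
Bodwin and Parter obtain $O(f \log n)$ bits per edge with randomness, through the isolation lemma \cite{MVV87}, and $O(|E|)$ bits per edge deterministically.
We match the first bound deterministically.

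\begin{theorem}
Given an $n$-vertex graph and an integer $f \ge 0$, one can deterministically compute, in time $n^{O(f+1)}$, a locally maximal $f$-RPTS together with an antisymmetric $f$-fault tiebreaking weight function that generates it and uses $O((f+1)\log n)$ bits per edge.
\end{theorem}
\begin{proof}
Let $N = n^{O(f+1)}$ be the number of requests.
Start from any $f$-RPTS, and change one path at a time for as long as this increases $\|z\|$.
Each coordinate of $z$ is an integer in $[-N,N]$, so there are at most $|E| N^2$ changes.

To find a change, try each request $(s,t,F)$ in turn.
If its current path $P$ is replaced by a shortest path $P'$, then the squared norm of the traffic becomes
\[
\|z - \flow(P)\|^2 + 2\langle z - \flow(P), \flow(P') \rangle + |P|.
\]
Only the middle term depends on $P'$, and it is a sum over the edges of $P'$.
We can therefore maximize it by dynamic programming over the BFS layers from $s$ in $G \setminus F$.
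This gives the claimed running time.

Let $z$ be the final traffic.
Viewing $(u,v)$ as a one-step walk, set
\[
r(u,v) := -\frac{\langle z, \flow(u,v) \rangle}{2nN}.
\]
This function is antisymmetric, and each value takes $O(\log (nN))$ bits.
Since $|r| \le 1/(2n)$, all weights are positive, and the weight of a simple path differs from its length by less than $1/2$.
So every minimum-weight path in $G \setminus F$ is a shortest path there.
Finally, let $P$ be the path selected for a request, let $P' \ne P$ be another shortest path for it, and let $c := \flow(P') - \flow(P) \ne 0$.
Local maximality gives $2\langle z,c \rangle + \|c\|^2 \le 0$, so $\langle z,c \rangle < 0$.
Hence $P'$ is heavier than $P$, by $-\langle z,c \rangle/(2nN) > 0$.
\end{proof}

The running time is polynomial only when $f$ is fixed.
We do not know how to achieve the same number of bits deterministically in time polynomial in both $n$ and $f$.

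\begin{thebibliography}{9}

\bibitem{ABKCM02}
Yehuda Afek, Anat Bremler-Barr, Haim Kaplan, Edith Cohen, and Michael Merritt.
Restoration by path concatenation: fast recovery of MPLS paths.
\emph{Distributed Computing}, 15(4):273--283, 2002.

\bibitem{BP23}
Greg Bodwin and Merav Parter.
Restorable shortest path tiebreaking for edge-faulty graphs.
\emph{Journal of the ACM}, 70(5):1--24, 2023.
Preliminary version in PODC 2021. Section numbers refer to arXiv:2102.10174.

\bibitem{BW23}
Greg Bodwin and Lily Wang.
Improved shortest path restoration lemmas for multiple edge failures: trade-offs between fault-tolerance and subpaths.
arXiv:2309.07964, 2023.

\bibitem{MVV87}
Ketan Mulmuley, Umesh V. Vazirani, and Vijay V. Vazirani.
Matching is as easy as matrix inversion.
\emph{Combinatorica}, 7(1):105--113, 1987.

\bibitem{Ros73}
Robert W. Rosenthal.
A class of games possessing pure-strategy Nash equilibria.
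\emph{International Journal of Game Theory}, 2:65--67, 1973.

\end{thebibliography}

\end{document}
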